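\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\def\e{\mathbf{e}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\Mb{\overline{\mathcal M}}
\def\O{{\mathcal O}}
\def\H{{\mathcal H}}
\def\X{{\mathcal X}}
\def\rt{\widetilde{\rho}}

\begin{document}

\title[Pencils with prescribed ramification]{Brill-Noether loci of pencils with prescribed ramification have the expected dimension}
\author{Claude}
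\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the locus in $\M_{g,n}$ of pointed curves admitting a pencil with prescribed ramification at the marked points has the expected codimension in every component, whatever the value of the adjusted Brill-Noether number $\rt$. Knutsen and Torelli had found one such component when $\rt\geq -g$.

More generally, we consider Hurwitz spaces of covers of $\PP^1$ with one ramification point over each branch point. We prove that each of their components maps with maximal rank to the moduli space of curves pointed by any subset of the ramification points. This solves Zariski's problem for such covers and answers a question of Liu and Osserman.
\end{abstract}

\maketitle

\section{Introduction}

Linear series with assigned ramification on a {\it general} pointed curve are governed by the adjusted Brill-Noether number $\rt$ of Eisenbud and Harris \cite{EH}. When $\rt<0$ such series exist only on special pointed curves, which are expected to form a locus of codimension $-\rt$ in $\M_{g,n}$. For pencils, this expectation is a statement about the rank of the map from a Hurwitz space to $\M_{g,n}$. Its unpointed version goes back to Zariski \cite{Za}, who asked whether the covers of $\PP^1$ of a given type with at least $3g$ branch points include the general curve of genus $g$; see \cite[\S 5]{LO} and \cite[\S 1]{MV}.

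Knutsen and Torelli \cite[Thms. 2.1 and 2.3]{KT} proved that, if $\rt\geq -g$, then the locus has {\it some} component of the expected codimension, and {\it some} component of the Hurwitz space maps to $\M_g$ with maximal rank. This leaves two gaps. First, the loci are nonempty in the larger range $\rt\geq -3g$, cf. \cite{CKT1} and \cite[Prop. 2.1]{CKT2}. The hypothesis $\rt \geq -g$ requires $2g$ unmarked simple ramification points, whereas there may be none. Secondly, the Hurwitz spaces are often reducible, and may have entire components made of composed covers \cite{CKT2}.

Other earlier work concerns dominance. Magaard and V\"olklein \cite{MV} proved it for both components of the space of covers of degree at least $\max\{6,2g+1\}$ whose local monodromies are $3$-cycles. Lian \cite{Li}, extending \cite{FMNP}, counted the covers of a general pointed curve with $3g$ moving ramification points; such counts see only the dominant components. Liu and Osserman \cite[Question 5.4]{LO} asked whether every component dominates $\M_{g,n}$ when there are $3g$ unmarked simple ramification points, and their irreducibility theorem in positive genus is conditional on a positive answer. Mullane \cite{Mu} proved irreducibility for covers of degree $k$ with at least $3g+k-1$ simple branch points.

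In this paper we close both gaps. Theorem \ref{thm:mod} says that {\it every} component of the Brill-Noether locus has the expected codimension, for {\it every} value of $\rt$. It follows from Theorem \ref{thm:hur}, which says that every component of the Hurwitz space maps to moduli with maximal rank, whichever ramification points one chooses to remember. There is no assumption on the size of the genus or of the degree, on the monodromy group, or on the presence of simple branch points. As in \cite{KT}, our covers have one ramification point over each branch point. We do not treat other ramification profiles, nor the results of \cite{KT} on $K3$ surfaces.

Since the components are not classified, we cannot start from a chosen degenerate cover. We start instead from a complete curve in a general fiber of the map to moduli, and study how the ramification points collide along it (\S \ref{sec:fibers}). The observation that a moving ramification point must then meet each marked point was used by Mullane \cite{Mu}. We extract two numerical constraints from the collisions, one from the Schwarzian derivative and one from self-intersections on a ruled surface. Together with Diaz's bound \cite{Di} on complete subvarieties of $\M_g$, they force the image of the component to contain a curve with a separating node (\S \ref{sec:deg}). This allows an induction on the number of branch points (\S \ref{sec:proofs}).

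The next section contains the precise statements. We work over $\CC$.

\section{Setting and main results}

We use the notation of \cite{KT}. In this section $g,k,n,e_1,\ldots,e_n$ are integers with
\begin{equation}\label{eq:setting}
g\geq 1,\quad k\geq 2,\quad n\geq 0,\quad 2g-2+n>0,\quad 2\leq e_i\leq k .
\end{equation}
We put $\e:=(e_1,\ldots,e_n)$ and
\[
\rt:=2k-2-g-\sum_{i=1}^n(e_i-1),\qquad r:=2k+2g-2-\sum_{i=1}^n(e_i-1)=\rt+3g .
\]

\subsection{Brill-Noether loci in $\M_{g,n}$}
For $(C,x_1,\ldots,x_n)\in\M_{g,n}$, let
\[ G^1_k(C,(x_1,e_1),\ldots,(x_n,e_n)) \]
be the variety of $g^1_k$s on $C$ having, for each $i$, a member that contains $e_ix_i$. These varieties are the fibers of a proper map $\G^1_{g,k,\e}\to\M_{g,n}$, whose image is denoted by $\M_{g,k,\e}$.

\begin{thm}\label{thm:mod}
In the setting \eqref{eq:setting}, every irreducible component of $\M_{g,k,\e}$ has codimension $\max\{0,-\rt\}$ in $\M_{g,n}$. For the general member $(C,x_1,\ldots,x_n)$ of any component, $G^1_k(C,(x_1,e_1),\ldots,(x_n,e_n))$ is equidimensional of dimension $\max\{0,\rt\}$. If $\rt\geq 0$, then every component of $\G^1_{g,k,\e}$ dominates $\M_{g,n}$.
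\end{thm}

\begin{remark}
The locus $\M_{g,k,\e}$ is nonempty if and only if $\rt\geq -3g$. Necessity is the Riemann-Hurwitz formula, and for sufficiency see \cite[Prop. 2.1]{CKT2}. We will not use this fact.
\end{remark}

\subsection{Hurwitz spaces and Zariski's problem}
Assume $r\geq 0$. The Hurwitz space $\H_{g,k,\e}$ parametrizes connected covers of $\PP^1$ of degree $k$ and genus $g$ with $n+r$ ordered branch points, up to automorphisms of $\PP^1$. Over each branch point there is one ramification point, and the ramification orders are $e_1,\ldots,e_n,2,\ldots,2$. Every component has dimension $n+r-3=3g-3+n+\rt$.

\begin{thm}\label{thm:hur}
In the setting \eqref{eq:setting}, let $Z$ be any irreducible component of $\H_{g,k,\e}$. Let $S$ be any subset of the $n+r$ ramification points with $2g-2+|S|>0$. Then the forgetful map $Z\to\M_{g,|S|}$ is dominant if $|S|\leq n+\rt$, and generically finite onto its image if $|S|\geq n+\rt$.
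\end{thm}

The components of $\H_{g,k,\e}$ correspond to pure braid orbits of tuples of branch cycles. The case $S=\emptyset$ can therefore be restated as follows.

\begin{cor}
Let $\sigma_1,\ldots,\sigma_b\in\Sym(k)$ be nontrivial cycles with product $1$ that generate a transitive subgroup and define covers of genus $g\geq 2$. The curves admitting a cover of $\PP^1$ with branch cycles $\sigma_1,\ldots,\sigma_b$ depend on exactly $\min\{b-3,3g-3\}$ moduli. In particular, the general curve of genus $g$ admits such a cover if and only if $b\geq 3g$.
\end{cor}

Theorems \ref{thm:mod} and \ref{thm:hur} are proved in \S \ref{sec:proofs}.

\section{Pointed covers}\label{sec:covers}

Degenerations produce marked points that are unramified or lie in a common fiber. We therefore work with a wider class of covers, and we allow genus $0$.

\begin{defn}\label{def:cover}
A {\em pointed cover} consists of a finite map $f:C\to\PP^1$ from a smooth irreducible projective curve of genus $g$, distinct points $t_1,\ldots,t_b\in\PP^1$ outside which $f$ is unbranched, and a labelled set $S\subset f^{-1}\{t_1,\ldots,t_b\}$ of {\em marked points} with $2g-2+|S|>0$. We require that each fiber $f^{-1}(t_i)$ satisfies one of the following:
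\begin{itemize}
\item it contains a marked point, and all its ramification points are marked;
\item it contains no marked point and exactly one ramification point, which is called a {\em free point}.
\end{itemize}
We write $A$ for the set of marked and free points, and $e_a$ for the ramification order at a point $a$. The cover is {\em pure} if each $f^{-1}(t_i)$ contains exactly one point of $A$, and $e_a\geq 2$ for all $a\in A$.
\end{defn}

We will often use the following elementary fact, which shows for instance that $b\geq 3$:
\begin{equation}\label{eq:two}
\begin{array}{c}
\mbox{a connected cover of $\PP^1$ unbranched outside two points}\\
\mbox{is rational and has a single point over each of them.}
\end{array}
\end{equation}

A {\it Hurwitz component} is a connected component $Z$ of the moduli space of pointed covers. By Riemann's existence theorem it is irreducible and finite over $\M_{0,b}$, of dimension $b-3$. We let $\overline Z$ be its normalized compactification by admissible covers \cite{HM,ACV}, which is finite over $\Mb_{0,b}$.

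Recall that a point of $\overline Z$ gives a finite map $X\to P$ from a connected nodal curve to a stable $b$-pointed rational curve. The nodes of $X$ are the preimages of the nodes of $P$. The points of $A$ specialize to distinct smooth points of $X$ with unchanged ramification orders, and no other smooth point is ramified. Near a node, a family of admissible covers has the form
\begin{equation}\label{eq:node}
\{ww'=\tau\}\longrightarrow\{uu'=\tau^e\},\qquad u=w^e,\quad u'=w'^{\,e},
\end{equation}
where $\tau$ is a function on the base. We make finite base changes without mention when we need a family.

We denote by $Y=Y(Z)\subset\Mb_{g,S}$ the image of $\overline Z$, and set
\[ c(Z):=\dim \Mb_{g,S}-\dim Y,\qquad d(Z):=\dim Z-\dim Y. \]
Our goal is the following statement.

\begin{thm}\label{thm:key}
If $Z$ is a pure Hurwitz component and $d(Z)>0$, then $c(Z)=0$.
\end{thm}

\begin{example}\label{ex:tetra}
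Purity cannot be dropped. The function $f(w)=w^3(w-2)/(1-2w)$ has ramification order $3$ at $0,1,\infty$ and is otherwise unramified. Let $S$ be its fiber over a variable point $t$, that is, the set of roots of $w^4-2w^3+2tw-t$. The quadratic invariant of this quartic vanishes identically, so the cross-ratio of $S$ is constant. Hence $d(Z)=c(Z)=1$.
\end{example}

\begin{lemma}\label{lem:finite}
The map $Z\to\M_{g,A}$ has finite fibers. Consequently:
\begin{itemize}
\item[(i)] if $d(Z)>0$, then by marking some of the free points one obtains a Hurwitz component $Z^+$ with $d(Z^+)=1$;
\item[(ii)] if $g=0$ and $|A|=b$, then $c(Z)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The pointed curve $(C,A)$ determines the ramification divisor $R$. The line bundle $L=f^*\O_{\PP^1}(1)$ satisfies $K_C+2L\sim R$, so there are finitely many possibilities for it. The Wronskian defines a morphism from the Grassmannian of pencils in $|L|$ to $|K_C+2L|$. This morphism is finite, since it pulls back $\O(1)$ to the Pl\"ucker bundle. This proves the first assertion.

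Marking one free point lowers $d(Z)$ by at most one, which gives (i). In case (ii) we have $\dim Z=\dim\M_{0,A}$, so $Z$ dominates $\M_{0,A}$.
\end{proof}

For a general $(C,S)\in Y$ we denote by
\[ N\subset H^0(C,2K_C+S) \]
the conormal space of $Y$, computed on the Kuranishi space. It has dimension $c(Z)$. The direction in which only $p\in S$ moves on $C$ is annihilated by the quadratic differentials without a pole at $p$. Hence:
\begin{equation}\label{eq:move}
\begin{array}{c}
\mbox{no element of $N$ has a pole at $p$ if and only if}\\
\mbox{$(C,S)$ stays in $Y$ when $p$ is moved arbitrarily on $C$.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:res}
Let $(C,S)\in Y$ be general and let $q\in N$. For every $f\in Z$ with source $(C,S)$ and every free point $x$ of $f$, we have
\begin{equation}\label{eq:res}
\Res_x \frac{q}{df}=0 .
\end{equation}
\end{lemma}

Here $df$ is computed in a local coordinate $t$ centered at $f(x)$. Since $t\,\partial/\partial t$ lifts to a holomorphic vector field near $x$, condition \eqref{eq:res} does not depend on $t$.

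\begin{proof}
Remove a disc around $x$ on which $f$ is given by $t=z^{e_x}$, and glue in one on which it is given by $t=z^{e_x}+\epsilon$. This defines an arc in $Z$. Up to sign, its Kodaira-Spencer class in $H^1(T_C(-S))$ is represented by $\partial/\partial t$ on the punctured disc. The residue in \eqref{eq:res} is the Serre pairing of this class with $q$.
\end{proof}

\section{Collisions of ramification points along a fiber}\label{sec:fibers}

In this section $Z$ is a Hurwitz component with $d(Z)=1$, so that $\dim Y=b-4$. We fix a general $(C,S)\in Y$ and an irreducible component of the fiber of $\overline Z$ over it. This gives a smooth irreducible projective curve $F$ and a family of admissible covers $\X\to\mathcal P\to F$, whose general member $f_s$ belongs to $Z$. Stabilization is a birational morphism $\X\to C\times F$.

Each $a\in A$ defines a morphism $a:F\to C$. We denote its degree by $\deg a$, with $\deg a=0$ if it is constant. The marked points are constant. By Lemma \ref{lem:finite}, at least one free point is not.

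\subsection{The singular members}
Let $X\to P$ be a singular member of the family. Then $X$ is the union of $C$ and of some trees of rational curves. Each tree meets $C$ in one point and contains at most one marked point. Let $f_0:C\to P_0\subset P$ be the restriction of the cover.

\begin{lemma}\label{lem:trees}
We have $P=P_0\cup P_1$, where $P_1$ is irreducible and contains exactly two of the $t_i$. Each tree consists of one component $E$ over $P_1$, which meets $C$, and of components over $P_0$, called {\em leaves}, each meeting $E$ once. At most one tree contains more than one point of $A$, and these points are then
\begin{itemize}
\item[(I)] two free points on $E$; or
\item[(II)] a marked point and a free point on $E$; or
\item[(III)] two free points on $E$ and a marked point on a leaf.
\end{itemize}
In cases {\rm (I)} and {\rm (II)} the two points have distinct images, and $E\to P_1$ is unramified away from them and from $E\cap C$. A leaf contains a point of $A$ only in case {\rm (III)}, which does not occur if $Z$ is pure.
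\end{lemma}

\begin{proof}
Let $\Sigma\subset P_0$ be the union of the branch locus of $f_0$ and of the image of $S\subset C$. By \eqref{eq:two} we have $|\Sigma|\geq 3$. Pointed curves admitting such a map of bounded degree with $|\Sigma|=j$ depend on at most $j-3$ parameters. As $(C,S)$ is general in $Y$, we get $|\Sigma|\geq b-1$. On the other hand, each point of $\Sigma$ is a node of $P$ or one of the $t_i$. By stability, $P$ has the stated form and each $t_i\in P_0$ belongs to $\Sigma$.

Thus $C$ contains a point of $A$ over each $t_i\in P_0$. It follows that $C$ contains all free points over $P_0$, and all points of $A$ over $P_0$ if $Z$ is pure. A component of a tree lying over $P_0$ therefore contains at most one point of $A$. By \eqref{eq:two} it contains only one node, and it has degree one unless it contains a marked point. This gives the shape of the trees.

If a leaf contains a marked point, then $E$ has at least two points over the node of $P$. By \eqref{eq:two} it is ramified over both $t_i\in P_1$. The ramification points are not marked, so we are in case (III). Otherwise all points of $A$ in the tree lie on $E$, and if there are several we are in case (I) or (II). In each of the three cases the tree contains all free points over $P_1$, and at least one, so there is at most one such tree.
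\end{proof}

We call a tree as in (I), (II) or (III) a {\it collision} of that type at the point $y=E\cap C$. A nonconstant free point takes every value in $C$, whence
\begin{equation}\label{eq:hit}
\mbox{every marked point takes part in some collision.}
\end{equation}

Consider a collision of type (I) or (II) between $a$ and $a'$, with $a'$ free. Let $e_y$ be the ramification order of $f_0$ at $y$. We set
\[ \gamma_a:=e_a^2-1,\qquad \gamma_y:=e_y^2-1,\qquad \Omega:=\gamma_y-\gamma_a-\gamma_{a'}, \]
and call $\Omega$ the {\it weight} of the collision. Let $s$ be a local parameter on $F$ and $w$ a local coordinate on $C$ centered at $y$. Put $w_a(s):=w(a(s))$. The {\it multiplicity} of the collision is $m:=\ord_s(w_{a'}-w_a)$.

The stable model of the $A$-pointed family $\X$ is locally the blow-up of $C\times F$ in the ideal $(w-w_a,s^m)$. Hence
\[ W:=\frac{w-w_a}{w_{a'}-w_a} \]
restricts to a coordinate on $E$. As $s\to0$, the function $(f_s-f_s(a))/(f_s(a')-f_s(a))$ of $W$ converges to the cover $E\to P_1$. The latter is a rational function $\phi(W)$ that fixes $0,1,\infty$, has ramification orders $e_a,e_{a'},e_y$ at these points, and is unramified elsewhere.

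We say that a meromorphic quadratic differential $q$ on $C$ is {\it orthogonal to $F$} if it is holomorphic outside $S$ and satisfies \eqref{eq:res} at all free points of the general $f_s$. By Lemma \ref{lem:res}, the elements of $N$ are orthogonal to $F$.

\begin{lemma}\label{lem:local}
For a collision of type {\rm (I)} or {\rm (II)} we have $\Omega<\gamma_a+\gamma_{a'}$. Moreover, if $q\neq 0$ is orthogonal to $F$, the following hold:
\begin{itemize}
\item[(i)] if $a$ is marked and $q$ has a simple pole at $a$, then $\Omega<0$ and $e_y<e_a$;
\item[(ii)] if $e_a\geq2$, $q$ is holomorphic at $y$ and $\Omega\geq0$, then $q(y)=0$ and both $w_a$ and $w_{a'}$ vanish to order at least $m$.
\end{itemize}
\end{lemma}

\begin{proof}
The Riemann-Hurwitz formula gives $e_a+e_{a'}+e_y=2\deg\phi+1\geq 2e_y+1$. Hence $\Omega\leq 2(e_a-1)(e_{a'}-1)<\gamma_a+\gamma_{a'}$.

We next use the Schwarzian derivative $\{\phi,W\}=\phi'''/\phi'-\frac32(\phi''/\phi')^2$. Its poles are the ramification points, and at a point of order $e$ it has a double pole with leading coefficient $(1-e^2)/2$. This determines it:
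\begin{align}
-2\{\phi,W\}&=\frac{\gamma_a}{W^2}+\frac{\gamma_{a'}}{(W-1)^2}+\frac{\Omega}{W(W-1)}\notag\\
&=\frac{\gamma_y}{W^2}+\frac{\Omega+2\gamma_{a'}}{W^3}+\frac{\Omega+3\gamma_{a'}}{W^4}+O(W^{-5}).\label{eq:schw}
\end{align}
The function $\phi/\phi'$ vanishes at $0$. Its only finite pole is $W=1$, where it has the same principal part as $1/\phi'$. Write $e_y\phi/\phi'=W+\beta_0+\beta_1W^{-1}+\cdots$ at infinity. The residue theorem yields
\[ \beta_0=e_y\Res_{1}\frac{dW}{W\phi'},\qquad \beta_1=e_y\Res_{1}\frac{dW}{\phi'} . \]

(i) Here $w_a=0$, and a suitable multiple of $q$ converges to $dW^2/W$ as $s\to0$. The limit of \eqref{eq:res} at $a'$ is $\beta_0=0$. Then $\phi$ is a constant multiple of $W^{e_y}(1+O(W^{-2}))$, so the coefficient of $W^{-3}$ in \eqref{eq:schw} vanishes. Thus $\Omega=-2\gamma_{a'}<0$ and $\gamma_y=\gamma_a-\gamma_{a'}<\gamma_a$.

(ii) Write $q=Q(w)dw^2$, and assume that $Q(0)\neq0$ or that $\ord_s w_a<m$. In both cases $Q(w_a+(w_{a'}-w_a)W)/Q(w_a)$ converges to $1$, so the limit of \eqref{eq:res} at $a'$ is $\beta_1=0$. Then $\phi$ is a constant multiple of $(W+\beta_0)^{e_y}(1+O(W^{-3}))$, and
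\[ -2\{\phi,W\}=\gamma_y\left(W^{-2}-2\beta_0W^{-3}+3\beta_0^2W^{-4}\right)+O(W^{-5}). \]
Comparing with \eqref{eq:schw} we get $3(\Omega+2\gamma_{a'})^2=4\gamma_y(\Omega+3\gamma_{a'})$. As $\gamma_y=\Omega+\gamma_a+\gamma_{a'}$, this reads
\[ \Omega^2+4(\gamma_a+\gamma_{a'})\Omega+12\gamma_a\gamma_{a'}=0, \]
which is impossible for $\Omega\geq0$. Hence $Q(0)=0$ and $\ord_sw_a\geq m$, and then also $\ord_sw_{a'}\geq m$.
\end{proof}

\subsection{Poles of conormal vectors}
Contracting the curve $P_1$ in each singular fiber of $\mathcal P$ gives a $\PP^1$-bundle over $F$. The image of a marked point $p$ is a section $T_p$ of this bundle. Fix a coordinate $w$ on $C$ centered at $p$. In a fiber coordinate vanishing along $T_p$ we can write
\[ f_s=\ell_p(s)\,w^{e_p}+\cdots . \]
The leading coefficient $\ell_p$ is a rational section of the normal bundle of $T_p$, so that
\begin{equation}\label{eq:self}
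T_p^2=\sum_{s\in F}\ord_s\ell_p .
\end{equation}

\begin{lemma}\label{lem:order}
The order of $\ell_p$ is $m(e_y-e_p)$ at a collision of type {\rm (II)} involving $p$, is negative at a collision of type {\rm (III)} involving $p$, and is zero at all other points of $F$.
\end{lemma}

\begin{proof}
The order is zero if $p$ does not lie on a tree. Let $t$ be the fiber coordinate used above.

Assume that $p\in E$, and let $\tau$ in \eqref{eq:node} vanish to order $m$ for the node $y$; in type (II) this is the multiplicity. Then $w/s^m$ is a coordinate on $E$ and $t/s^{me_y}$ is a coordinate on $P_1$. The limit cover has order exactly $e_p$ at $p$, so $\ord_s\ell_p=m(e_y-e_p)$. If $p$ is the only point of $A$ on the tree, then $e_y=e_p$ by \eqref{eq:two}.

If $p$ lies on a leaf, then $w/s^{m'}$ is a coordinate on the leaf for some $m'>0$, while $t$ is a coordinate on its image $P_0$. Hence $\ord_s\ell_p=-m'e_p$.
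\end{proof}

\begin{prop}\label{prop:poles}
{\rm (i)} The poles of the elements of $N$ all lie over one and the same $t_i$.

{\rm (ii)} Let $p\neq p'$ be marked points over the same $t_i$. Assume that $\ell_p/\ell_{p'}$ is constant on the components of the general fiber of $Z\to Y$. Then no element of $N$ has a pole, and $g\geq1$.
\end{prop}

\begin{proof}
Combining \eqref{eq:hit} and \eqref{eq:self} with Lemmas \ref{lem:local}(i) and \ref{lem:order}, we find for any $x\in S$ that
\begin{equation}\label{eq:neg}
\mbox{if some $q$ orthogonal to $F$ has a simple pole at $x$, then $T_x^2<0$.}
\end{equation}
Two distinct sections $T,T'$ of a $\PP^1$-bundle satisfy $(T-T')^2=0$, whence
\begin{equation}\label{eq:ruled}
T^2+T'^2=2\,T\cdot T'\geq0 .
\end{equation}
So at most one section has negative self-intersection, and (i) follows.

We turn to (ii). By Lemmas \ref{lem:trees} and \ref{lem:order}, at each point of $F$ at most one of $\ell_p$ and $\ell_{p'}$ has nonzero order. As their ratio is constant, both orders vanish everywhere, and $T_p^2=0$. By \eqref{eq:ruled} no section is negative. By \eqref{eq:neg}, no differential orthogonal to $F$ has a simple pole. In particular the elements of $N$ have no poles.

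Assume that $g=0$. Let $\M'\to\M_{0,S}$ be the $(\CC^*)^2$-bundle of pairs $(v,v')$ of nonzero tangent vectors at $p$ and $p'$. Its cotangent space is $H^0(2K_C+S+p+p')$. We may regard $\ell_p$ as a homogeneous function of degree $e_p$ in $v$, with values in the tangent line to $\PP^1$ at $t_i$, and similarly for $p'$. Let
\[ Z':=\{(f,v,v')\;|\; f\in Z,\ \ell_p(v)=\ell_{p'}(v')\}, \]
which has dimension $\dim Z+1$. By assumption the map $Z'\to\M'$ contracts the lifts of the curves $F$. Its image $Y'$ thus has dimension $\dim Y+1<\dim\M'$. Let $q\neq0$ be conormal to $Y'$ at a general point.

The deformations in the proof of Lemma \ref{lem:res} do not change $f$ near $p$ and $p'$, so they lift to $Z'$. Hence $q$ is orthogonal to a curve $F$ as above, and has no simple poles. Placing $p$ and $p'$ at $w=0$ and $w=\infty$, we conclude that $q$ is a nonzero multiple of $dw^2/w^2$. But $Y'$ is invariant under $(v,v')\mapsto(\lambda^{e_{p'}}v,\lambda^{e_p}v')$ for $\lambda\in\CC^*$. The generator of this action pairs with $dw^2/w^2$ to give $\pm(e_{p'}+e_p)\neq0$, a contradiction.
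\end{proof}

\subsection{The sum of the weights}

\begin{lemma}\label{lem:sum}
If $Z$ is pure and $g\geq1$, then
\begin{equation}\label{eq:sum}
\sum_{\rm collisions}m\,\Omega=(2g-2)\sum_{a\in A}\gamma_a\deg a .
\end{equation}
\end{lemma}

\begin{proof}
All collisions are of type (I) or (II). For a local coordinate $w$ on $C$, put $U(w,s):=-2\{f_s,w\}$. This meromorphic function does not depend on the projective coordinate on the target. It has no pole along a fiber $C\times\{s\}$, because every member of the family is nonconstant on $C$. Its poles are therefore the graphs of the points $a\in A$, along which
\[ U=\frac{\gamma_a}{(w-w_a)^2}+\frac{h_a(s)}{w-w_a}+\cdots . \]
The local $1$-form $\eta_a^w:=h_a\,dw_a$ on $F$ is holomorphic away from the collisions involving $a$. If $z$ is another coordinate, the rule $\{f,z\}=\{f,w\}(dw/dz)^2+\{w,z\}$ gives
\begin{equation}\label{eq:change}
\eta_a^w=\eta_a^z-\gamma_a\,d\log\Big(\frac{dw}{dz}(a(s))\Big).
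\end{equation}

Since $|K_C|$ has no base points, there is a holomorphic $1$-form $\theta$ on $C$ that vanishes neither at a point where a collision occurs nor at a constant point of $A$. Using local primitives of $\theta$ as coordinates, we obtain global meromorphic $1$-forms $\eta_a$ on $F$. By \eqref{eq:change}, the residues of $\eta_a$ at the points that $a$ maps to zeros of $\theta$ add up to $-(2g-2)\gamma_a\deg a$.

Near a collision between $a$ and $a'$ we have
\[ U=\frac{\gamma_a}{(w-w_a)^2}+\frac{\gamma_{a'}}{(w-w_{a'})^2}+\frac{H(w,s)}{(w-w_a)(w-w_{a'})}, \]
with $H$ holomorphic. Setting $s=0$ shows that $H(0,0)=\Omega$. Moreover $h_a=H(w_a,s)/(w_a-w_{a'})$, and $h_a+h_{a'}$ is holomorphic. Hence
\[ \eta_a+\eta_{a'}=H(w_a,s)\,d\log(w_a-w_{a'})+(h_a+h_{a'})\,dw_{a'} \]
has residue $m\Omega$. Now \eqref{eq:sum} is the residue theorem for $\sum_a\eta_a$.
\end{proof}

\begin{prop}\label{prop:pure}
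Let $Z$ be pure with $d(Z)=1$.
\begin{itemize}
\item[(i)] If $g=1$, then $c(Z)=0$.
\item[(ii)] If $g\geq2$ and $S=\emptyset$, then $c(Z)\leq g-1$.
\item[(iii)] If $g\geq2$, there is a pure Hurwitz component $Z'$ with $b-1$ branch points such that $Y(Z')=Y(Z)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Assume that $0\neq q\in N$. By purity and Proposition \ref{prop:poles}(i), $q$ has at most one pole, which is simple. As $g=1$, it has neither poles nor zeros. By Lemma \ref{lem:local}(ii) all collisions have negative weight, and by \eqref{eq:hit} there is at least one. This contradicts \eqref{eq:sum}.

(ii) We may assume that $N\neq0$. Let $\Lambda\subset C$ be the set of common zeros of the elements of $N$.

Suppose that a free point $a$ is constant on $F$. Marking it gives a component $Z^+$ with $d(Z^+)=1$ and with the same curve $F$. The map $Y(Z^+)\to Y$ is generically finite, so by \eqref{eq:move} some conormal vector of $Y(Z^+)$ has a simple pole at $a$. By Lemma \ref{lem:local}(i), all collisions involving $a$ have negative weight.

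A collision with $\Omega\geq0$ thus involves two nonconstant points $a,a'$. By Lemma \ref{lem:local} it occurs at a point of $\Lambda$ and satisfies
\[ m\Omega<\gamma_a\ord_sw_a+\gamma_{a'}\ord_sw_{a'} . \]
For the collisions at a given point of $\Lambda$, the right hand sides add up to at most $\sum_a\gamma_a\deg a$, which is positive. By \eqref{eq:sum} there is a collision with $\Omega\geq0$, and
\[ (2g-2)\sum_a\gamma_a\deg a<|\Lambda|\sum_a\gamma_a\deg a . \]
Hence $\deg(2K_C-\Lambda)\leq 2g-3$, and $c(Z)\leq h^0(2K_C-\Lambda)\leq g-1$ by the theorems of Riemann-Roch and Clifford.

(iii) By \eqref{eq:sum} there is a collision of positive weight, and for it $e_y\geq2$. The other trees of this member contain no point of $A$, so they are attached at unramified points of $f_0$. Hence $f_0$ is a pure pointed cover with source $(C,S)$ and $b-1$ branch points. Such covers of bounded degree fill finitely many Hurwitz components. One of these, say $Z'$, therefore satisfies $Y\subset Y(Z')$. Equality holds since $\dim Z'=b-4=\dim Y$.
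\end{proof}

\section{Degeneration to curves with a separating node}\label{sec:deg}

\subsection{The boundary of $Y$}
The boundary of $\Mb_{g,S}$ is a $\mathbb Q$-Cartier divisor. Every irreducible component of $Y\setminus\M_{g,S}$ thus has dimension $\dim Y-1$.

\begin{lemma}\label{lem:boundary}
Let $Z$ be a Hurwitz component with $d(Z)=1$, such that at most one fiber $f^{-1}(t_i)$ contains more than one marked point. Let $C_0$ be the general member of a component $Y_0$ of $Y\setminus\M_{g,S}$. Let $C_1$ be the normalization of any chosen component of $C_0$, marked by the points of $S$ and the branches of nodes lying on it.

Then $C_1$ is the source of a general member of a Hurwitz component $Z_1$ with $d(Z_1)=1$ and with fewer than $b$ points $t_i$, for which the branches of nodes lie in a single fiber. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] The curve $C_0$ is irreducible with one node, the fiber containing its branches contains no point of $S$, and $Y_0$ is the image of $Y(Z_1)$ under the gluing map.
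\item[(b)] The curve $C_0$ is the union of two smooth curves $C_1$ and $C_2$ meeting at $\nu\geq1$ points $z_1,\ldots,z_\nu$. The curve $C_2$ is the source of a general member of a Hurwitz component $Z_2$ with $d(Z_2)=0$, the two covers have the same order at each $z_j$, and $Y_0$ is the image of $Y(Z_1)\times Y(Z_2)$ under the gluing map. Furthermore:
\begin{itemize}
\item[(b-1)] if $\nu=1$ and $Z$ is pure, then $Z_1$ satisfies the conditions for purity, except that $z_1$ may be unramified;
\item[(b-2)] if $\nu\geq2$, then $\ell_{z_1}/\ell_{z_2}$ is constant on the components of the general fiber of $Z_1\to Y(Z_1)$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be a free point that is nonconstant on the general fibers of $Z\to Y$. The image of $\overline Z$ in the universal curve $\Mb_{g,S\cup\{x\}}$ is then the whole preimage of $Y$. Letting $C_0$ vary in $Y_0$ and $x$ vary on the chosen component, we obtain an irreducible subvariety of dimension $b-4$ of this image. It lies in the boundary, so it is the image of a boundary divisor $B\subset\overline Z$ under a generically finite map. In particular, $B\to\Mb_{g,A}$ is generically finite.

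Let $X\to P$ be a general point of $B$. Then $P$ has two components $P_I$ and $P_J$, corresponding to a partition $I\sqcup J$ of $\{1,\ldots,b\}$. For a component $X_v$ of $X$ over $P_I$, let $I_v$ be the set of $i\in I$ such that $X_v$ contains a point of $A$ over $t_i$. We call $X_v$ {\it essential} if $|I_v|\geq2$, and a {\it leaf} otherwise, and likewise over $P_J$. By \eqref{eq:two}, a leaf is rational and contains one node and at most one point of $A$. If all components over $P_I$ were leaves, there would be just one component over $P_J$, and $C_0$ would be smooth. So there are essential components on both sides.

Let $\alpha$ be the number of essential components over $P_I$. Each of them, with its nodes and its points of $A$, depends on at most $|I_v|-2$ parameters. Those over $P_J$ depend together on at most $|J|-2$ parameters. Since $B\to\Mb_{g,A}$ is generically finite and $\dim B=|I|+|J|-4$, we get
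\[ |I|-2\leq\sum_{X_v \text{ essential}}(|I_v|-2)\leq(|I|+\alpha-1)-2\alpha . \]
The second inequality holds because, by assumption, at most one index belongs to several $I_v$. Hence $\alpha=1$, and the essential component $X_I$ contains a point of $A$ over every $t_i$ with $i\in I$. The same holds for the essential component $X_J$ over $P_J$.

In particular no leaf contains a free point, and if $Z$ is pure no leaf contains a marked point. Leaves without marked points have degree one. Mark on $X_I$ the points of $X_I\cap X_J$, the points of $S$, and the points where leaves with marked points are attached. With these markings the fibers of $X_I\to P_I$ over the node and over the $t_i$, $i \in I$, satisfy the conditions of Definition \ref{def:cover}. The same goes for $X_J$.

The curve $C_0$ is the stabilization of $X_I\cup X_J$. As $C_0$ is singular, either both components are stable, or one of them is rational with two nodes and no other marking, and is contracted to a node. Say $x\in X_I$. Since $x$ maps to a general point of the chosen component, $X_I$ is stable and equals $C_1$. Let $Z_1$ be the Hurwitz component of $X_I\to P_I$ and, if $X_J$ is stable, let $Z_2$ be that of $X_J\to P_J$.

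The divisor $B$ is finite over $\Mb_{0,|I|+1}\times\Mb_{0,|J|+1}$, so the two covers vary independently and are general. This gives the descriptions of $Y_0$. The general fibers of $B\to Y_0$ are curves along which $x$ moves, whence $d(Z_1)=1$ and $d(Z_2)=0$. If $X_J$ is unstable, then no point of $S$ lies on it or on a leaf attached to it. All $t_j$ with $j\in J$ are then images of free points, so no point of $S$ lies over $P_J$. We have proved everything except (b-2).

Assume that $\nu\geq2$ in case (b), and let $\varepsilon_j$ be the ramification order at $z_j$. Over the Kuranishi space of $C_0$, write the universal curve near $z_j$ as $w_jw_j'=\tau_j$. Over a neighborhood of our point of $\overline Z$, write the target near its node as $uu'=\tau$. By \eqref{eq:node} we have $u=\lambda_jw_j^{\varepsilon_j}$ and $u'=\lambda_j'w_j'^{\,\varepsilon_j}$ for some units $\lambda_j,\lambda'_j$, so that $\tau=\lambda_j\lambda_j'\tau_j^{\varepsilon_j}$. Along $B$, the values of $\lambda_j$ and $\lambda_j'$ at the node are the leading coefficients $\ell_{z_j}$ and $\ell'_{z_j}$ of the two covers. Therefore
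\begin{equation}\label{eq:ratio}
\left.\frac{\tau_2^{\varepsilon_2}}{\tau_1^{\varepsilon_1}}\right|_B=\frac{\ell_{z_1}}{\ell_{z_2}}\cdot\frac{\ell'_{z_1}}{\ell'_{z_2}} .
\end{equation}
The function $\tau_2^{\varepsilon_2}/\tau_1^{\varepsilon_1}$ is pulled back from a meromorphic function on the normalization of the preimage of $Y$ in the Kuranishi space. The indeterminacy locus of the latter function has codimension at least two, while $B$ maps onto a divisor. So \eqref{eq:ratio} is locally constant on the general fibers of $B\to Y_0$. Along these fibers the second cover does not vary, and (b-2) follows.
\end{proof}

\begin{remark}\label{rem:product}
Let $\xi:\Mb_{g_1,S_1}\times\Mb_{g_2,S_2}\to\Mb_{g,S}$ be a gluing map creating one separating node. Locally $\xi^{-1}(Y)$ is cut out in $Y$ by the smoothing parameter of that node. So each component $V$ of $\xi^{-1}(Y)$ maps onto a component $Y_0$ as in the lemma, necessarily in case (b) with $\nu=1$. Hence $V$ is a product $Y_1\times Y_2$. Since we may choose either component of $C_0$, {\it each} of the two factors is the image of a Hurwitz component with the properties stated for $Z_1$.
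\end{remark}

\subsection{Existence of tails}
An {\it unmarked tail} of a stable pointed curve is a connected subcurve that contains no marked point and meets the rest of the curve in a single node. In view of Example \ref{ex:tetra}, we do not try to prove dominance for covers that are not pure. The following weaker statement suffices. Its proof uses the theorem of Diaz \cite{Di}: {\it for $g\geq2$, a complete subvariety of $\M_g$ has dimension at most $g-2$.}

\begin{prop}\label{prop:tail}
Let $Z$ be a Hurwitz component with $d(Z)=1$. Assume that either
\begin{itemize}
\item $S=\emptyset$, $g\geq2$ and $c(Z)\leq g-1$; or
\item $|S|=2$, $g\geq1$ and $c(Z)\leq g$.
\end{itemize}
Then $Y$ contains a curve with an unmarked tail.
\end{prop}

\begin{proof}
We use induction on $g$. In the two cases $\dim Y$ is at least $2g-2$ and $2g-1$, respectively. For $g\geq2$, Diaz's theorem bounds the dimension of complete subvarieties of $\M_g$ by $g-2$, and hence of $\M_{g,2}$ by $g$. The space $\M_{1,2}$ contains no complete curve. So $Y$ meets the boundary, and we can apply Lemma \ref{lem:boundary}. Note that an unmarked tail of a curve in $Y(Z_1)$ remains one after gluing.

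{\bf Case (a) with $S=\emptyset$.} The component $Z_1$ has genus $g-1\geq 1$, two marked points, and $c(Z_1)=c(Z)\leq g-1$. We conclude by induction.

{\bf Case (a) with $S=\{p,p'\}$.} Let $z,z'$ be the branches of the node. The points $p$ and $z$ lie in different fibers. By Proposition \ref{prop:poles}(i) and \eqref{eq:move}, one of them can be moved arbitrarily on $C_1$ without leaving $Y(Z_1)$. If it is $z$, we let it tend to $z'$, and gluing produces an unmarked nodal tail of arithmetic genus one. If it is $p$, we let it tend to $p'$. Both marked points then lie on a rational tail, and the rest of the glued curve is an unmarked tail.

{\bf Case (b) with $\nu\geq2$.} By (b-2), Proposition \ref{prop:poles}(ii) and \eqref{eq:move}, the curve $C_1$ has positive genus and all its marked points can be moved arbitrarily. When they all come together, $C_1$ becomes an unmarked tail.

{\bf Case (b) with $\nu=1$.} We are done unless each of $C_1$ and $C_2$ contains one point of $S$. Their genera $g_1,g_2$ are then positive, and the codimensions $c_i$ of the factors $Y_i\subset\Mb_{g_i,2}$ in Remark \ref{rem:product} satisfy
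\[ c_1+c_2=c(Z)\leq g=g_1+g_2 . \]
So $c_i\leq g_i<g$ for some $i$. By the same remark the induction hypothesis applies to $Y_i$.
\end{proof}

\section{Proofs of Theorems \ref{thm:key}, \ref{thm:hur} and \ref{thm:mod}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We use induction on $b$, for all $g$ and $S$ at once. If $b=3$, then $d(Z)=0$ and there is nothing to prove.

Marking or unmarking ramification points preserves purity. If $Z^+$ is obtained from $Z$ by marking free points, then $c(Z^+)=0$ implies $c(Z)=0$. The case $g=0$ is Lemma \ref{lem:finite}(ii), and the case $g=1$ follows from Lemma \ref{lem:finite}(i) and Proposition \ref{prop:pure}(i). We now assume $g\geq2$.

\begin{claim}\label{cl:sep}
If $d(Z)=1$ and $Y$ contains a curve with a separating node, then $c(Z)=0$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\xi$ be the corresponding gluing map, and let $Y_1\times Y_2$ be any component of $\xi^{-1}(Y)$, as in Remark \ref{rem:product}. We first show that $Y_1=\Mb_{g_1,S_1}$, unless
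\begin{equation}\label{eq:exc}
\begin{array}{c}
\mbox{the first factor is $\Mb_{1,1}$, the second factor is not,}\\
\mbox{and $Y_1$ is a point of $\M_{1,1}$.}
\end{array}
\end{equation}
Write $Y_1=Y(Z_1)$ as in Lemma \ref{lem:boundary}(b-1). If $z_1$ is ramified, then $Z_1$ is pure and the induction hypothesis applies. If $g_1=0$, we apply Lemma \ref{lem:finite}(ii).

Assume that $g_1\geq1$ and that $z_1$ is unramified. Then $z_1$ can be moved on $C_1$ without changing the map to $\PP^1$. If the first factor is not $\Mb_{1,1}$, forgetting $z_1$ and its image gives a pure Hurwitz component $Z_1^-$, and $Y_1$ is the whole preimage of $Y(Z_1^-)$. Thus $d(Z_1^-)=1$, and we conclude by induction. If the first factor is $\Mb_{1,1}$, then $Y_1$ is either all of it or a point of $\M_{1,1}$. In this situation the second factor is not $\Mb_{1,1}$: the point $z_1$ is unramified on $C_2$ as well, and moving it on $C_2$ would contradict $d(Z_2)=0$. This proves the assertion on $Y_1$. It also holds with the two factors exchanged.

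Suppose that \eqref{eq:exc} holds. Then $Y_2$ is the whole second factor, which has genus $g-1\geq1$ and is not $\Mb_{1,1}$. It thus contains a curve with an unmarked nodal tail of arithmetic genus one, and so does $Y$. Hence $\xi^{-1}(Y)$ has a point whose first coordinate is the nodal curve in $\Mb_{1,1}$. A component through this point satisfies neither \eqref{eq:exc} nor its symmetric version.

In all cases, some component of $\xi^{-1}(Y)$ is the whole domain of $\xi$. So the irreducible variety $Y$ contains a boundary divisor. As it also meets $\M_{g,S}$, it equals $\Mb_{g,S}$.
\end{proof}

{\bf The case $S=\emptyset$ and $d(Z)=1$.} By Proposition \ref{prop:pure}(ii) we have $c(Z)\leq g-1$. By Proposition \ref{prop:tail}, $Y$ contains a curve with a separating node, and Claim \ref{cl:sep} applies.

{\bf The case $S=\emptyset$ and $d(Z)\geq2$.} Take $Z^+$ as in Lemma \ref{lem:finite}(i) and apply Proposition \ref{prop:pure}(iii) to it. After unmarking all points we obtain a pure component $Z'$ with $b-1$ branch points and $Y(Z')=Y$. Then $d(Z')=d(Z)-1>0$, so $Y=\Mb_g$ by induction.

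{\bf The case $S\neq\emptyset$.} By Lemma \ref{lem:finite}(i) we may assume that $d(Z)=1$. The map $Z\to\M_g$ also has positive dimensional fibers, so it is dominant by the two previous cases. Hence $Y\to\Mb_g$ is surjective. In particular $Y$ contains a curve with a separating node, and Claim \ref{cl:sep} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hur}]
With the points of $S$ marked, $Z$ is a pure Hurwitz component, and
\[ d(Z)-c(Z)=\dim Z-\dim\M_{g,|S|}=n+\rt-|S| . \]
By Theorem \ref{thm:key}, one of the nonnegative integers $d(Z)$ and $c(Z)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
We first check that the image of $\H_{g,k,\e}$ is dense in $\G^1_{g,k,\e}$, as is also noted in \cite[\S 2.1]{KT}. By its determinantal description, every component of $\G^1_{g,k,\e}$ has dimension at least $3g-3+n+\rt=n+r-3$, cf. \cite{EH}.

Given a point of $\G^1_{g,k,\e}$, let $f$ be the cover defined by the moving part of the pencil and let $R$ be the divisor of the Wronskian of the pencil. Then $\deg R=2k+2g-2$, and a point with vanishing sequence $(a_0,a_1)$ has multiplicity $a_0+a_1-1$ in $R$. So $\Supp R$ contains the $x_i$, the base points and the ramification points of $f$, and $R\geq\sum(e_i-1)x_i$. In particular $|\Supp R|\leq n+r$.

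The set $f(\Supp R)$ has at least three points, and it determines the given point of $\G^1_{g,k,\e}$ up to finitely many choices. At the general point of any component it must therefore have $n+r$ points. Then $R-\sum(e_i-1)x_i$ consists of $r$ distinct points different from the $x_i$. So the pencil is base point free and comes from $\H_{g,k,\e}$.

Every component of $\G^1_{g,k,\e}$ thus has dimension $3g-3+n+\rt$. By Theorem \ref{thm:hur} with $S=\{x_1,\ldots,x_n\}$, its image in $\M_{g,n}$ has codimension $\max\{0,-\rt\}$. These images are closed and all have the same dimension, so they are the components of $\M_{g,k,\e}$. The fiber over a general point of such a component is the union of the general fibers of the components of $\G^1_{g,k,\e}$ that map onto it. It is therefore equidimensional of dimension $\max\{0,\rt\}$.
\end{proof}

\end{document}
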